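# "Good–Walker" + saturated QCD dipoles = an anomalous forward peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Good–Walker dispersion of QCD dipole states is computed in the forward direction, with all multiple scatterings and the full impact-parameter dependence, at leading logarithm, large $N_c$ and fixed coupling. At high energy, forward dissociation is not quadratic in the total cross section. It grows as the power $4-2\gamma_*\simeq2.35$ of that cross section, with a coefficient independent of the target. For structure functions this reads $Q^2\,dF^D/dt|_{t=0}\propto F^{2.35}$. The relation follows from a unitarized triple-Regge formula, which also gives the mass spectrum and the shape in $t$ of the forward peak.

## 1 The Good–Walker mechanism at zero angle

In the picture of Good and Walker [1], dissociation occurs because the components of a projectile are absorbed unequally. Our purpose is to find the resulting link between total and diffractive structure functions when this absorption is unitarized.

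Let $T(b)$ be the amplitude of a diffractive eigenstate at impact parameter $b$, and let $\mathbb E$ be the average over eigenstates. At momentum transfer $t=-\Delta^2$,

$$X=2\int d^2b\,e^{i\Delta\cdot b}\,T(b),\qquad \sigma_{\rm tot}=\mathbb E X\big|_{\Delta=0},\qquad 16\pi\frac{d\sigma_D}{dt}=\mathbb E|X|^2-|\mathbb EX|^2 .\tag{1}$$

Forward dissociation is thus the variance of the cross section [2].

In hard scattering the eigenstates are Mueller's dipole configurations [3]. This identification, made by Bialas and Peschanski and reviewed in [4], leads at the level of two BFKL exchanges to the triple-dipole vertex [5]. The point $t=0$ requires its own treatment. Bartels, Lotter and Wüsthoff [6] found there a finite cusp, governed by conservation of conformal dimensions, and stressed the need for unitarity corrections. Bialas and Czyż [7] obtained the forward mass spectrum in the dipole picture, also without these corrections.

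Multiple scatterings are summed by the Balitsky–Kovchegov (BK) equation [8] and, for diffraction, by the Kovchegov–Levin equation [9], which has been extended to fixed $t$ [10]. The most complete asymptotic solutions are those of Mueller and Munier and of Le, Mueller and Munier [11]; see [12] for the deep saturation region. They treat a homogeneous target at fixed impact parameter. They therefore do not determine the forward variance, which correlates different impact parameters. To our knowledge its unitarized asymptotics have not been obtained before.

## 2 Diffraction off a *hard* target

### 2.1 The dipole eigenstates and the main formulae

Rapidities are multiplied by $\bar\alpha=\alpha_sN_c/\pi$. A dipole $u=(x,x')$ of size $r_u$ splits into $(x,z)$ and $(z,x')$ at the rate

$$dp=\frac{d^2z}{2\pi}\frac{|x-x'|^2}{|x-z|^2|z-x'|^2}.$$

The total rate is infinite. As usual, a line of descent follows the larger daughter, and the smaller daughter starts a new line. Let $\mathcal C_y$ be the dipoles present at rapidity $y$, starting from one dipole of size $r$. We use the standard properties of this cascade [3]: independent evolution of the daughters, Möbius invariance, and

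$$\mathbb E\sum_{u\in\mathcal C_y}r_u^{2a}=r^{2a}e^{\chi(a)y},\qquad \chi(a)=2\psi(1)-\psi(a)-\psi(1-a),\qquad 0<{\rm Re}\,a<1.\tag{2}$$

The minimum of $\chi(a)/a$ is $v=\chi'(\gamma_c)\simeq4.883$, reached at $\gamma_c\simeq0.6275$.

The target has finite size, taken as the unit of length. Its initial amplitude $N_0=1-S_0$ is assumed to be continuous on pairs of points of the Riemann sphere and invariant under rotations about the origin. For $x\ne x'$ and some $\beta_0\in(\gamma_c,1)$ it satisfies

$$0<N_0(x,x')\le\min\Big\{1,\;C\Big[\frac{|x-x'|^2}{(1+|x|^2)(1+|x'|^2)}\Big]^{\beta_0}\Big\}.\tag{3}$$

An example is eikonalized two-gluon exchange with a smooth, isotropic, bounded cloud of onia. Throughout, $C$ and $c$ are positive constants independent of rapidities, of $r$ and of $\Delta$.

The BK amplitude is $S_s(u)=1-N_s(u)=\mathbb E_u\prod_{w\in\mathcal C_s}S_0(w)$, and $\sigma(s,r)=2\int d^2b\,N_s(u-b)$. At total rapidity $Y$, dissociation with a gap of at least $Y-y$ is given by (1) with [9–11]

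$$T_y(b)=1-\prod_{u\in\mathcal C_y}S_{Y-y}(u-b).\tag{4}$$

Call the corresponding variable $X_y$. By the branching property it is a martingale in $y$. For integer $j$ and $s=Y-j\ge1$, the quantity

$$D(j,s)=\mathbb E|X_{j+1}-X_j|^2$$

is therefore $16\pi\,d\sigma_D/dt$ for gaps between $s-1$ and $s$. In deep inelastic scattering, $j\simeq\bar\alpha\ln(M_X^2/Q^2)$.

The target will enter the results only through the constant $\Lambda_*$, fixed in Lemma 2, in the area

$$\Lambda_s=\Lambda_*\,e^{vs}(1+s)^{-3/(2\gamma_c)}.$$

**Theorem 1 (unitarized triple-Regge formula).** For $2-2\gamma_c<\gamma<1$ put

$$\mathcal M=\frac{r^{2\gamma}\,\Lambda_s^{2-\gamma}\,e^{\chi(\gamma)j}}{\sqrt{2\pi\chi''(\gamma)(1+j)}}.$$

Then $D(j,s)\le C\mathcal M$. If $j,s\to\infty$ with $\Delta^2\Lambda_s\to0$, then

$$\frac{D(j,s)}{\mathcal M}=g(\gamma)\exp\Big\{-\frac{[\ln(\Lambda_s/r^2)-\chi'(\gamma)j]^2}{2\chi''(\gamma)j}\Big\}+o(1).\tag{5}$$

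If instead $\Delta^2\Lambda_s\to\infty$, the ratio tends to zero. These statements are uniform in $r$, and in $\gamma$ on compact subsets. The vertex $g(\gamma)$, given by (20), is finite, strictly positive and independent of the target.

The linear theory has the exponent $\chi(\gamma)j+2\chi(\gamma/2)s$ (Eq. (40) of [7]). In (5) it is replaced by $\chi(\gamma)j+(2-\gamma)vs$. Since $2\chi(\gamma/2)=2\chi(1-\gamma/2)\ge(2-\gamma)v$, with equality only at $\gamma=2-2\gamma_c$, saturation lowers the exponent in the whole range of the theorem. At fixed $r$ this range is $0<j/Y\lesssim0.26$.

The sum over masses selects the root $\gamma_*$ of

$$\chi(\gamma_*)=(2-\gamma_*)\,v,\qquad \gamma_*\simeq0.8236.\tag{6}$$

The function $\chi(\gamma)-(2-\gamma)v$ increases on $(\frac12,1)$, is negative at $0.8$ and diverges at $1$. So this root is unique there and lies in the range of Theorem 1. Define

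$$\mu=v+\chi'(\gamma_*),\qquad\theta=v/\mu\simeq0.135,\qquad \mathcal V=v\chi''(\gamma_*)/\mu^3\simeq0.038 .$$

Let $G$ be the Gaussian distribution function with mean $\theta Y$ and variance $\mathcal VY$. Put $y_\Delta=Y+v^{-1}\ln\Delta^2$, which is $-\infty$ at $\Delta=0$.

**Theorem 2 (the forward peak).** For fixed $r$ and $Y\to\infty$, uniformly in the minimal gap $Y-y$ and in $\Delta$,

$$16\pi\frac{d\sigma_D}{dt}=K\,\sigma_{\rm tot}^2\Big(\frac{\sigma_{\rm tot}}{r^2}\Big)^{2-2\gamma_*}\Big\{\big[G(y)-G(y_\Delta)\big]_++o(1)\Big\}.\tag{7}$$

The pure number $K\in(0,\infty)$ depends neither on the target nor on $\alpha_s$.

At $t=0$, for any minimal gap below $0.86\,Y$, the braces tend to one. Forward dissociation then grows as $e^{5.745Y}Y^{-2.81}$. This is faster than forward elastic scattering, whose exponent is $4.883$. It is even faster than the square of a BFKL Pomeron, whose exponent is $8\ln2\simeq5.545$.

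The dominant events contain one rare dipole of size $\sqrt{\Lambda_s}$, emitted at the edge of the gap, which casts a shadow of area $\Lambda_s$. The role of large dipoles in multiplicity fluctuations was noted by Salam [13]. The derivation must show that the rest of the cascade screens this shadow only by a finite, nonzero factor.

### 2.2 Two estimates on the cascade

**Lemma 1.** Start from a unit dipole.

(i) If $1\le q\le2$ and $0<qa<1$, then $W_y(a)=\sum_{\mathcal C_y}r_u^{2a}$ has a $q$-th moment bounded uniformly for bounded $y$.

(ii) All endpoints in $\mathcal C_1$ lie within a distance $H$ of the first initial endpoint, where $\mathbb EH^q<\infty$ for $1\le q<2$.

*Proof.* Apply $(A+B)^q\le A^q+B^q+2(AB)^{q/2}$ at each branch point of the tree spanned by finitely many dipoles of $\mathcal C_y$. Then exhaust $\mathcal C_y$. Independence, Jensen's inequality and (2) give

$$\mathbb EW_y(a)^q\le e^{\chi(qa)y}+2\int_0^yd\tau\,e^{\chi(qa)\tau+q\chi(a)(y-\tau)}\int\frac{d^2z}{2\pi}\,|z|^{qa-2}|1-z|^{qa-2}.$$

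The last integral converges for $0<qa<1$, which proves (i).

Each splitting creates a point at distance $r_{\min}$ from an existing one, where $r_{\min}$ is the size of the smaller daughter. We may thus take $H=1+\sum r_{\min}$, summed over all splittings up to rapidity one. The compensator of this sum is $c\int_0^1W_\tau(\frac12)d\tau$, which is in $L^q$ by (i). By the Burkholder inequality, the compensated sum has $q$-th moment at most $C\,\mathbb E\sum r_{\min}^q$. This is finite by (2), because $\int dp\,r_{\min}^q<\infty$ for $0<q<2$. ∎

At integer rapidities $n$, the variables $V_u=\chi(\gamma_c)n-\gamma_c\ln r_u^2$ form a non-lattice branching random walk which never dies out. For its first generation, $\mathbb E\sum e^{-V}=1$, $\mathbb E\sum Ve^{-V}=0$ and $\mathbb E\sum V^2e^{-V}<\infty$. By Lemma 1, $\sum e^{-V}$ and $\sum V_+e^{-V}$ have moments of some order above one. These properties imply the hypotheses of two results of Madaule, which build on the work of Aïdékon ([14], Proposition 2.1 and Theorem 1.1 of the arXiv version).

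**(M1)** For $p>1$, $x\ge1$ and $n>1$,
$$\mathbb P\Big(n^{3p/2}\sum_{\mathcal C_n}e^{-pV_u}\ge e^{px}\Big)\le C(1+x)e^{-x}.$$

**(M2)** The limit $Z=\lim\sum_{\mathcal C_n}V_ue^{-V_u}$ exists and is positive almost surely. Jointly with $Z$, the points $V_u-\frac32\ln n+\ln Z$ converge in law to a point process independent of $Z$. It is a Poisson process of intensity $c\,e^xdx$, each point of which carries an independent, identically distributed cluster.

### 2.3 The black region

The next lemma is the form of geometric scaling that we need. Its content is expected from the work on travelling waves [15] and on the exponential growth of the black disc [16]. We include a proof. Put

$$\xi(u)=\frac{r_u^2}{|x|^2|x'|^2},\qquad\Phi(\lambda)=\mathbb E\exp(-Z\lambda^{\gamma_c}).$$

**Lemma 2.** (i) For each $0<\kappa<\gamma_c$, $N_s(u)\le C\min\{1,(\Lambda_s\xi(u))^\kappa\}$.

(ii) For a suitable $\Lambda_*$ the following holds. If both endpoints of $u_s$ tend to infinity and $\Lambda_s\xi(u_s)\to\lambda\in(0,\infty)$, then $S_s(u_s)\to\Phi(\lambda)$.

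*Proof.* The inversion $z\to1/z$ preserves the cascade and the assumptions on the target, and it turns $\xi$ into the squared size. Denote inverted amplitudes by a tilde, so that $\tilde N_0\le Cr^{2\beta_0}$. Fix $\beta\in(\gamma_c,\beta_0)$. For the cascade of the dipole $(0,1)$, put $\Xi_s=\sum_{\mathcal C_s}(r_u^2/\Lambda_s)^\beta$. By (M1),

$$\mathbb P(\Xi_n^{1/\beta}>z)\le Cz^{-\kappa}.\tag{8}$$

Since $\tilde N_n\le\mathbb E\min\{1,C(\Lambda_nr^2)^\beta\Xi_n\}$, this proves (i) for integer $s$. For $s=n+\delta$ with $0<\delta<1$, start instead from $\tilde N_\delta\le Cr^{2\beta}$. The family $\Xi_s$ is tight, because $\mathbb E[\Xi_{n+\delta}|\mathcal C_n]\le C\Xi_n$.

For (ii), consider maps $f(z)=\rho z+z_0$ with $|\rho-1|,|z_0|\le\epsilon$. They move every point of the sphere by $O(\epsilon)$. Interpolating between uniform continuity and the bound $Cr^{2\beta_0}$ gives

$$|\tilde N_0(fu)-\tilde N_0(u)|\le\omega(\epsilon)\,r_u^{2\beta},\qquad\omega(0^+)=0.\tag{9}$$

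By (9), isotropy and tightness of $\Xi_s$, it is enough to treat $F(s)=\tilde S_s(0,\rho_s)$ with $\rho_s^2=\lambda/\Lambda_s$.

Let $A_n$ be the supremum of the moduli of the endpoints in $\mathcal C_n$. Then $A_n\le1+\sum_{i<n}\sup_{\mathcal C_i}r_uH_u$, where the $H_u$ are copies of $H$. Lemma 1(ii) with $q=2\beta$ bounds the conditional mean of the $i$-th term by $C\Lambda_i^{1/2}\Xi_i^{1/(2\beta)}$. Using (8) with $\kappa>\frac12$, we obtain

$$\mathbb EA_n\le C\Lambda_n^{1/2}.\tag{10}$$

Now write $F(n)=\mathbb E\prod_{\mathcal C_n}\tilde S_0(\rho_nw)$. Translate each family born from a dipole of $\mathcal C_{n-k}$ so that this ancestor starts at the origin. The translations are at most $\rho_nA_{n-k}$, whose mean is $O(e^{-vk/2})$ as $n\to\infty$. By (8) and (9), the change in $F(n)$ vanishes when first $n\to\infty$ and then $k\to\infty$.

After the translations, isotropy turns $F(n)$ into

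$$\mathbb E\prod_{u\in\mathcal C_{n-k}}\tilde S_k(0,\rho_nr_u).$$

Each factor is a continuous function of the size alone and differs from one by at most $C_k(\rho_nr_u)^{2\beta}$. Estimate (8), also used with a smaller $\beta$, makes very large and very small values of $\rho_nr_u$ negligible. By (M2) the expression therefore tends to $\mathbb E\exp(-c_kZ\lambda^{\gamma_c})$ for some $c_k$. Letting $k\to\infty$ shows that

$$F(n)\to\mathbb E\exp(-c_\infty Z\lambda^{\gamma_c}),\qquad c_\infty\in[0,\infty].$$

Part (i) excludes $c_\infty=\infty$. By (M2) and (10), with probability at least $\frac12$ the rescaled cascade contains a dipole in a fixed compact set of nondegenerate dipoles. There $\tilde N_0$ has a positive minimum, which excludes $c_\infty=0$. We choose $\Lambda_*$ to make $c_\infty=1$.

The same argument gives a limit of $F(nh)$ for every step $h>0$. The function $F$ is continuous, since no line jumps at a prescribed rapidity and the small dipoles are controlled by (2). A continuous function that converges along every such progression converges at infinity, by the Croft–Kingman lemma [17]. ∎

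We need three consequences. First,

$$\sigma(s,r)\le C\Lambda_s\,(r^2/\Lambda_s)^a,\qquad1-\gamma_c<a\le\tfrac12 .\tag{11}$$

For $a<\frac12$, take $\kappa=1-a$ and use $\int d^2b\,\xi(u-b)^\kappa=Cr^{2-2\kappa}$. This also gives the case $a=\frac12$ when $r^2\ge\Lambda_s$. When $r^2<\Lambda_s$, split the integral at $|b-x|=2(r^2\Lambda_s)^{1/4}$, bounding $N_s$ by one inside and using (i) with $\kappa>\frac12$ outside.

Second, rescale $b$ by $\Lambda_Y^{1/4}$. Dominated convergence gives, at fixed $r$,

$$\sigma_{\rm tot}\sim B\,r\,\Lambda_Y^{1/2},\qquad B=2\pi\,\Gamma\Big(1-\frac1{2\gamma_c}\Big)\,\mathbb EZ^{1/(2\gamma_c)}\in(0,\infty).\tag{12}$$

Third, restrict the integral to $|b-x|\le r$. By Fatou's lemma and the concavity of $1-\Phi$ in $\lambda^{\gamma_c}$,

$$\liminf_{s\to\infty}\frac{\sigma(s,\sqrt{\lambda\Lambda_s})}{\Lambda_s}\ge2\pi\lambda\Big[1-\Phi\Big(\frac1{4\lambda}\Big)\Big]\ge c\,\lambda^{1-\gamma_c},\tag{13}$$

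locally uniformly in $\lambda\ge1$.

### 2.4 The unitarized triple-dipole vertex

We now prove Theorem 1. Write $\lambda_u=r_u^2/\Lambda_s$ and $\lambda_0=r^2/\Lambda_s$. All auxiliary exponents and constants below can be chosen uniformly for $\gamma$ in a compact set.

**An exact decomposition.** For $u\in\mathcal C_j$, let $u'$ run over its offspring at rapidity $j+1$, and put

$$\delta_u(b)=\prod_{u'}S_{s-1}(u'-b)-S_s(u-b),\qquad\ell_u=2\int d^2b\,|\delta_u(b)| .$$

Given the history up to $j$, the $\delta_u$ are independent, centred and bounded by one in modulus. Since $\ell_u\le\sigma(s,r_u)+\sum_{u'}\sigma(s-1,r_{u'})$, Lemma 1 and (11) give

$$\mathbb E[\ell_u^q\,|\,\mathcal C_j]\le C\Lambda_s^q\lambda_u^a\qquad\text{for }1\le q\le2,\quad q(1-\gamma_c)<a\le q/2,\quad a<1.\tag{14}$$

Order $\mathcal C_j$ by decreasing size, and replace the factors $S_s$ in (4) by $S_s+\delta$ one at a time. This gives $X_{j+1}-X_j=-\sum_uI_u$, with

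$$I_u=2\int d^2b\,e^{i\Delta\cdot b}\,\delta_uE_u,\qquad E_u=\prod_{w\text{ before }u}(S_s(w-b)+\delta_w)\prod_{w\text{ after }u}S_s(w-b).$$

The series converges in $L^2$, by Lemma 1 and (11) with $a=\frac25$. Its terms are martingale differences, and $0\le E_u\le1$. Hence

$$D(j,s)=\mathbb E\sum_{u\in\mathcal C_j}|I_u|^2,\qquad|I_u|\le\ell_u .\tag{15}$$

**The dipole density.** By (2), for $j\ge1$,

$$\mathbb E\sum_{\mathcal C_j}\lambda_u^\gamma\,\varphi(\ln\lambda_u)=\lambda_0^\gamma e^{\chi(\gamma)j}\int dx\,p_j(x-\ln\lambda_0)\,\varphi(x).\tag{16}$$

Here $p_j$ is the probability density with characteristic function $e^{j[\chi(\gamma+i\nu)-\chi(\gamma)]}$. The real part of $\chi(\gamma+i\nu)$ has a unique, nondegenerate maximum at $\nu=0$ and falls as $-2\ln|\nu|$. Fourier inversion thus gives $p_j\le C/\sqrt j$. It also gives the Gaussian approximation, with mean $\chi'(\gamma)j$, variance $\chi''(\gamma)j$ and uniform error $o(j^{-1/2})$.

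Use (14) with $q=2$ and both values $a=\gamma\pm\varepsilon$, for small $\varepsilon$. This yields

$$\mathbb E[\ell_u^2|\mathcal C_j]\le C\Lambda_s^2\lambda_u^\gamma e^{-\varepsilon|\ln\lambda_u|}.$$

Then (15) and (16) prove $D\le C\mathcal M$. The case $j=0$ follows directly from (14).

**Screening has short range in rapidity.** For $1\le i\le j$, collect the factors of $E_u$ belonging to dipoles whose lines separate from that of $u$ between rapidities $i-1$ and $i$. Call their product $E_{u,i}$, and put $O_{u,i}=2\int d^2b\,(1-E_{u,i})$.

Let $I_u^{(k)}$ be $I_u$ with all $E_{u,i}$, $i\le j-k$, omitted. For $0<\eta<1$,

$$\big||I_u|^2-|I_u^{(k)}|^2\big|\le2\ell_u\min\Big\{\ell_u,\sum_{i\le j-k}O_{u,i}\Big\}\le2\sum_{i\le j-k}\ell_u^{2-\eta}O_{u,i}^\eta.\tag{17}$$

Fix $i$ and put $n=j-i$. Let $p\in\mathcal C_{i-1}$ and $w\in\mathcal C_i$ be the ancestors of $u$. Let $R$ be the sum of the sizes of the offspring of $p$ in $\mathcal C_i$.

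Condition on the history up to $i$ and on all the descendants of $w$. Each factor $S_s+\delta$ has mean $S_s$, so the ordering plays no role in the mean of $E_{u,i}$. The branching property and (11) then bound the conditional mean of $O_{u,i}$ by

$$\sum_{\text{siblings }w'\text{ of }w}\sigma(s+n,r_{w'})\le CR\,\Lambda_{s+n}^{1/2}\le CR\,e^{vn/2}\Lambda_s^{1/2}.$$

Jensen's inequality gives the corresponding bound on $O_{u,i}^\eta$.

Next let $\gamma'=\gamma\pm\varepsilon$, and apply (14) with $q=2-\eta$ and $a=\gamma'-\eta/2$. This is allowed when $\eta$ and $\varepsilon$ are small. By (2), the sum of $\ell_u^{2-\eta}$ over the descendants of $w$ has mean at most $C\Lambda_s^{2-\eta}\lambda_w^ae^{\chi(a)n}$.

It remains to sum over $w$. Hölder's inequality with exponents $2\gamma'/\eta$ and $\gamma'/a$, together with Lemma 1, gives

$$\mathbb E\Big[R^\eta\sum_wr_w^{2a}\,\Big|\,p\Big]\le Cr_p^{2\gamma'}.$$

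The contribution of $p$ to $\mathbb E\sum_u\ell_u^{2-\eta}O_{u,i}^\eta$ is therefore at most

$$C\Lambda_s^2\,\lambda_p^{\gamma'}\exp\Big\{n\Big[\chi\Big(\gamma'-\frac\eta2\Big)+\frac{\eta v}2\Big]\Big\}.$$

Now $\chi'>v$ above $\gamma_c$, and $\gamma>2-2\gamma_c>\gamma_c$. Choosing first $\eta$ and then $\varepsilon$ small makes the square bracket at most $\chi(\gamma)-2c$ for both signs. Take the better sign for each $p$, sum with (16), and use $(1+j)/(j-n)\le n+2$. We find

$$\mathbb E\sum_{u\in\mathcal C_j}\ell_u^{2-\eta}O_{u,j-n}^\eta\le C\mathcal M\,e^{-cn}.\tag{18}$$

Let $D_w(k,s)$ denote $D(k,s)$ for an initial dipole $w$. The ordering by size restricts to each family. So (15), applied within each family, identifies the sum of the $|I_u^{(k)}|^2$. With (17) and (18),

$$\Big|D(j,s)-\mathbb E\sum_{w\in\mathcal C_{j-k}}D_w(k,s)\Big|\le C\mathcal M\,e^{-ck}.\tag{19}$$

**The scaling limit.** Fix $k$, take $r_w^2=\lambda\Lambda_s$, and measure lengths in units of $\Lambda_s^{1/2}$. By Lemma 2(ii), $T_{k+1}-T_k$ converges as $s\to\infty$ to

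$$\Psi_k(b)=\prod_{u\in\mathcal C_k}\Phi\big(\xi(u-b)\big)-\prod_{u\in\mathcal C_{k+1}}\Phi\big(e^{-v}\xi(u-b)\big),$$

for a cascade starting from size $\sqrt\lambda$.

By Lemma 2(i), the difference is dominated by $C\sum\xi(u-b)^{3/5}$, summed over $\mathcal C_k$ and $\mathcal C_{k+1}$. The integral of this bound over $b$ is $C\sum r_u^{4/5}$, which is square integrable by Lemma 1. The convergence therefore holds in $L^1(d^2b)$, in mean square.

If $\Delta^2\Lambda_s\to0$, it follows that

$$\Lambda_s^{-2}D_w(k,s)\to d_k(\lambda)=4\,\mathbb E\Big(\int d^2b\,\Psi_k\Big)^2 .$$

If $\Delta^2\Lambda_s\to\infty$, the limit is zero by the Riemann–Lebesgue lemma. Both limits are uniform in the orientation of $w$. By (2), (14) and (15), we also have the domination $\Lambda_s^{-2}D_w(k,s)\le C_k\lambda^\gamma e^{-\varepsilon|\ln\lambda|}$.

Insert these limits in (16) and use the Gaussian approximation of $p_{j-k}$. The sum in (19) then obeys the assertions of Theorem 1, with $g$ replaced by $g_k$, where

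$$g_k(\gamma)=e^{-\chi(\gamma)k}\int_0^\infty\frac{d\lambda}{\lambda^{1+\gamma}}\,d_k(\lambda),\qquad g(\gamma)=\lim_{k\to\infty}g_k(\gamma).\tag{20}$$

To see that this limit exists, take $\Delta=0$ and choose $r$ so that the Gaussian in (5) equals one. By (19), the upper and lower limits of $D/\mathcal M$ both lie within $Ce^{-ck}$ of $g_k$. Hence $g_k$ is a Cauchy sequence. Letting $k\to\infty$ in (19) proves (5) and the statement for $\Delta^2\Lambda_s\to\infty$. The target does not appear in (20).

**The vertex does not vanish.** Keep $\Delta=0$ and the same choice of $r$, and put $O_u=\sum_{i\le j}O_{u,i}$. For any offspring $u'$ of $u$,

$$-I_u\ge\sigma(s-1,r_{u'})-\sigma(s,r_u)-O_u .$$

Fix $J>0$ and suppose $1\le\lambda_u\le2$. By (11) and (13), there is an $L$ with the following property for large $s$: if some offspring has $r_{u'}/r_u\in[L,2L]$, then the difference of the two cross sections exceeds $2J\Lambda_s$.

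This event has a probability $p_L>0$ that does not depend on $u$. Given the history up to $j$, it is independent of $O_u$. On this event,

$$I_u^2\ge J^2\Lambda_s^2\big[1-(O_u/J\Lambda_s)^\eta\big].$$

By (16), the mean number of dipoles with $1\le\lambda_u\le2$ is at least $c\mathcal M/\Lambda_s^2$ for large $j$. The proof of (18) applies with $\ell_u$ replaced by $\Lambda_s\mathbf 1_{\{1\le\lambda_u\le2\}}$, which also satisfies (14). Therefore

$$D\ge p_LJ^2\mathcal M\,(c-CJ^{-\eta}),$$

with $c$ and $C$ independent of $J$. Taking $J$ large gives $g(\gamma)>0$. This completes the proof of Theorem 1. ∎

### 2.5 Summing over masses

To prove Theorem 2, set $s=Y-j$ and $\zeta=3(2-\gamma_*)/(2\gamma_c)$. Condition (6) cancels the exponential dependence on $j$:

$$\Lambda_{Y-j}^{2-\gamma_*}e^{\chi(\gamma_*)j}=\Lambda_Y^{2-\gamma_*}\Big(\frac{1+Y}{1+Y-j}\Big)^{\zeta}.$$

Moreover,

$$\ln\Lambda_{Y-j}-\chi'(\gamma_*)j=-\mu(j-\theta Y)+O(\ln Y).$$

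Apply the upper bound of Theorem 1 with $\gamma=\gamma_*-{\rm sgn}(j-\theta Y)\,Y^{-1/2}$. For any fixed small $\varepsilon$ and large $Y$,

$$D(j,Y-j)\le C\,(r^{2\varepsilon}+r^{-2\varepsilon})\,r^{2\gamma_*}\Lambda_Y^{2-\gamma_*}\Big(\frac{1+Y}{1+Y-j}\Big)^{\zeta}\,\frac{e^{-\mu|j-\theta Y|/\sqrt Y}}{\sqrt{1+j}}.\tag{21}$$

The same proof bounds a final step shorter than one. Thus every single step is negligible, and monotonicity in $y$ takes care of non-integer $y$. The region $|j-\theta Y|>J\sqrt Y$ has relative weight $O(e^{-\mu J})+o(1)$.

Inside the window $|j-\theta Y|\le J\sqrt Y$, we have $\Delta^2\Lambda_{Y-j}\to0$ if $j>y_\Delta+Y^{1/4}$, and $\Delta^2\Lambda_{Y-j}\to\infty$ if $j<y_\Delta-Y^{1/4}$. The remaining steps have total relative weight $O(Y^{-1/4})$.

Theorem 1 at $\gamma_*$ now gives a Gaussian Riemann sum over $y_\Delta<j<y$. Letting $Y\to\infty$ and then $J\to\infty$,

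$$16\pi\frac{d\sigma_D}{dt}=A\,r^{2\gamma_*}\Lambda_Y^{2-\gamma_*}\Big\{[G(y)-G(y_\Delta)]_++o(1)\Big\},\qquad A=\frac{g(\gamma_*)}{\mu\,(1-\theta)^{\zeta}}.\tag{22}$$

Eliminating $\Lambda_Y$ with (12) proves (7), with $K=A/B^{4-2\gamma_*}$. ∎

For a virtual photon of either polarization and massless quarks, the moments

$$P(a)=Q^{2a}\int dz\,d^2r\,|\Psi_{\gamma^*}|^2\,r^{2a}$$

are finite and independent of $Q$ for $0<a<1$ (see Eqs. (31) and (32) of [7]). The bounds (11) and (21) allow us to integrate (12) and (22) over the photon wave function.

The elastic $q\bar q$ component of [4] is negligible. Indeed, (11) gives $\sigma(Y,r)^2\le Cr^{2\gamma'}\Lambda_Y^{2-\gamma'}$ for $\gamma_*<\gamma'<1$.

Let $F=Q^2\sigma^{\gamma^*}/(4\pi^2\alpha_{\rm em})$, and define $F^D$ likewise from the diffractive cross section summed over masses. At fixed $Q^2$ and $x_{Bj}\to0$,

$$\boxed{\;Q^2\,\frac{dF^D}{dt}\Big|_{t=0}\sim\frac{K\,(4\pi^2\alpha_{\rm em})^{3-2\gamma_*}P(\gamma_*)}{16\pi\,P(\frac12)^{4-2\gamma_*}}\;F^{\,4-2\gamma_*}\;}\tag{23}$$

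This holds for $F_T$, $F_L$ and $F_2$, each with its own $P$. The target, the strong coupling and all logarithms of the energy have dropped out.

## 3 Diffraction off a *soft* target

Formulae (5), (7) and (23) are asymptotic statements about the conformal dipole cascade with independent scattering of its dipoles. They include all fan diagrams, as is appropriate for a dense target. They do not include Pomeron loops, running coupling or confinement. The number $K$ is defined by the convergent formula (20), but we have not evaluated it.

Confinement is the most serious restriction for a proton or a nucleus. The dipoles that build the peak have size $\Lambda_{(1-\theta)Y}^{1/2}$, which grows exponentially with $Y$. The results apply physically only while this size remains perturbative, and this calls for a small target. We therefore make no quantitative prediction for HERA.

The same large size controls the shape of the peak. By (7), it is an error function of $\ln|t|$, centred at $\ln|t|\simeq-(1-\theta)vY\simeq-4.22\,Y$. The elastic peak extends to $\ln|t|\simeq-2.44\,Y$, so the dissociative one is exponentially narrower. This is how its height can exceed the elastic value by a power of the energy without conflict with unitarity.

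The mass spectrum also changes character. At fixed impact parameter, the gap distribution of [11] is largest near the two ends of the rapidity interval. At zero angle it is instead a Gaussian around $\ln(M_X^2/Q^2)\simeq0.135\,\ln(1/x_{Bj})$. The elastic and inelastic components of [4] thus separate parametrically in the forward direction, and the inelastic one dominates.
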